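# Leading-power amplitudes for exclusive lepton-pair production in hadron-hadron collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

The process $AB\to AB\,l^+l^-$ has been described by a double handbag with two generalized parton distributions (GPDs). That amplitude is of order $\alpha_s/Q$, couples only to longitudinal photons, and needs a prescription for its singular convolutions. We show that, at fixed order in $\alpha_s$, it is not the leading term. Within the covariant parton model we derive two amplitudes for transverse photons which are larger by one power of $Q$ and need no prescription. The first describes quark exchange at any skewness and for all helicities. The second replaces the quark-gluon subprocess at high energy, includes the gluon field of one hadron to all orders, and grows like $\ln Q^2$. Both are shown to be non-zero in a spectator model. Up to logarithms, the cross section falls as $Q^{-6}$ instead of $Q^{-8}$, and the leptons follow $1+\cos^2\theta$ instead of $\sin^2\theta$.

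## 1 Introduction

Hard exclusive reactions with one diffracted hadron factorize into a partonic subprocess and GPDs [1, 2]. Much less is established when two hadrons are diffracted, as in

$$A\,B\to A\,B\,\gamma^*\to A\,B\,l^+l^- . \tag{1}$$

Goloskokov, Kroll and Teryaev (GKT) [3], extending Refs. [4, 5], assumed collinear factorization with two GPDs for this process. They obtained a longitudinal amplitude of order $\alpha_s/Q$, dominated by $qg\to qg\gamma^*$. To our knowledge this is still the most complete calculation of (1) in terms of parton distributions.

The assumption is known to be problematic. Teryaev noted that factorization is violated in the physical region [4]. Qiu and Yu traced the failure for double diffraction to a Glauber pinch [2]. Nabeebaccus et al. related such a pinch to a divergent convolution in $\pi^0\gamma$ photoproduction [6]. These works do not provide an amplitude to replace the collinear one.

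Here we derive such amplitudes, Eqs. (13) and (20). The pinched region turns out to be larger than the double handbag by a factor $Q/\Lambda$, where $\Lambda$ is a hadronic scale.

Two earlier works are closest to ours.

- Khoze, Martin, Ryskin and Stirling [7] used $q\bar q$ fusion with a screening quark for exclusive $\gamma\gamma$ production. They considered forward protons and unpolarized quarks, and remarked that the mechanism then vanishes for a pointlike vertex such as $Z$ production. Equation (13) uses their mechanism and gives the non-forward and spin-dependent terms, which do not vanish.
- Kopeliovich et al. [8] found that the amplitude for dissociative Drell-Yan diffraction is linear in the small quark-photon separation, owing to the spectators. The first term of (20) is the exclusive, operator form of this effect. In the exclusive case it diverges at $x=\xi$. We derive the terms that make it finite.

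Section 2 fixes the kinematics. Section 3 examines the collinear subprocess and states our assumptions. The amplitudes are derived in Sect. 4 and evaluated in a model in Sect. 5. Their consequences and limitations are discussed in Sect. 6. Two appendices contain the phase space and an independent check.

## 2 Kinematics

We consider $A(p_a)B(p_b)\to A(q_1)B(q_2)\gamma^*(q)$ in the center-of-mass frame, with $p_a$ along the 3-axis. We use $v^\pm=(v^0\pm v^3)/\sqrt2$ and write transverse vectors in boldface. With $\Delta_1=p_a-q_1$, $\Delta_2=p_b-q_2$, $t_i=\Delta_i^2$ and $P_1=(p_a+q_1)/2$, we define

$$X_1=\frac{\Delta_1^+}{p_a^+},\qquad X_2=\frac{\Delta_2^-}{p_b^-},\qquad \xi_i=\frac{X_i}{2-X_i}. \tag{2}$$

Then $Q^2=q^2=X_1X_2s+O(\Lambda^2)$. We take $Q\to\infty$ at fixed $X_i$ and $t_i$. The amplitude is

$$\mathcal M^\mu=e_0\langle A'B'|J^\mu(0)|AB\rangle,\qquad J^\mu=\sum_q e_q\bar\psi_q\gamma^\mu\psi_q , \tag{3}$$

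where $e_0$ is the positron charge. At leading power the components $\mathcal M^i$, $i=1,2$, describe transverse photons. By current conservation the longitudinal amplitude is $Q\mathcal M^+/q^+$, up to a sign.

## 3 The subprocess amplitudes

The quark-quark kernel of GKT is proportional to

$$\frac{1}{(x_1-\xi_1)(x_2+\xi_2)-i\epsilon}-\frac{1}{(x_1+\xi_1)(x_2-\xi_2)-i\epsilon}.$$

For a real, Hölder continuous function $f$ of compact support, integration over $y$ and then over $\epsilon\lesssim|x|$ gives

$${\rm Im}\int\frac{dx\,dy\,f(x,y)}{xy-i\epsilon}=2\pi f(0,0)\ln\frac1\epsilon+O(1). \tag{4}$$

The convolution therefore diverges, with a coefficient proportional to

$$\mathcal C=\sum_q e_q\big[H_A^qH_B^{\bar q}-H_A^{\bar q}H_B^q\big]_{x_i=\xi_i}. \tag{5}$$

GKT obtain a finite result by replacing each denominator with a product of two simple poles.

The same graphs also contain a larger term. Let $A$ supply a quark and an antiquark with fractions $u$ and $\bar u=1-u$ of $q^+$. Let $B$ supply an antiquark and a quark with fractions $v$ and $\bar v=1-v$ of $q^-$. The partons $\bar u,\bar v$ form a gluon of momentum $l$. The quark $u$ absorbs it and acquires the momentum $p$. With leading-twist projectors, and with transverse momenta retained, the graph is proportional to

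$$\frac{{\rm Tr}[\gamma^\mu\not p\,\gamma^-\gamma^+]}{(\bar u\bar vQ^2-\mathbf l^2+i\epsilon)(\bar vQ^2-\mathbf p^2+i\epsilon)}. \tag{6}$$

For $\mu=-$ the trace is $8\bar vq^-$, which gives the collinear term of order $Q^{-3}$. For $\mu=i$ it is $4p^i$, which seems to give a term of order $\Lambda Q^{-4}$. However, for $\bar u<0$ the poles pinch the contour at $\bar v\sim\Lambda^2/Q^2$:

$$\int\frac{d\bar v\;p^i}{(\bar u\bar vQ^2-\mathbf l^2+i\epsilon)(\bar vQ^2-\mathbf p^2+i\epsilon)}=\frac{2\pi i\,\theta(-\bar u)\,p^i}{Q^2(\mathbf l^2+|\bar u|\,\mathbf p^2)}. \tag{7}$$

This is of order $1/(\Lambda Q^2)$. It is weighted by the distribution of $B$ at $\bar v=0$, so it is present when the distributions do not vanish at $x=\pm\xi$.

To calculate this region we use the covariant parton model [9], which also underlies the handbag. We make two assumptions.

**(i)** Hadronic matrix elements restrict the virtualities and transverse momenta of the partons attached to them to hadronic values. They fall fast enough for the integrals below to converge.

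**(ii)** The source of a quark with small $k^+$ in hadron $A$, i.e. the matrix element with this leg amputated, is built from fast partons. It varies with $k^+$ on the scale $P_1^+$, is continuous at $k^+=0$, and varies with $z^+$ on the scale $P_1^+/\Lambda^2$. The mirror statement holds for $B$.

Loop corrections to the photon vertex are omitted, as in Ref. [3].

## 4 The process amplitudes

### 4.1 Quark exchange

At order $\alpha_s^0$ a quark from $A$ and an antiquark from $B$ annihilate into the photon. The loop is closed by a quark of momentum $k$ and mass $m$ which runs from $B$ to $A$. We introduce the color-summed correlators

$$\begin{aligned}\Phi_A(k)_{\alpha\beta}&=\int d^4z\,e^{-ik\cdot z}\langle A'|T\bar\psi_\beta(z)\psi_\alpha(0)|A\rangle,\\ \bar\Phi_B(k)_{\alpha\beta}&=\int d^4z\,e^{ik\cdot z}\langle B'|T\bar\psi_\beta(0)\psi_\alpha(z)|B\rangle .\end{aligned} \tag{8}$$

For each color, $-\Phi/N_c$ is the connected part of the quark propagator in the presence of the hadron. Both correlators contain the propagator of the line $k$, so one inverse propagator $-i(\not k-m)$ has to be inserted. Including the sign of the closed loop,

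$$\mathcal M^\mu=\frac{ie_0}{N_c}\sum_a e_a\int\frac{d^4k}{(2\pi)^4}{\rm Tr}\big[\gamma^\mu\,\Phi_A^a(k)\,(\not k-m)\,\bar\Phi_B^a(k)\big]. \tag{9}$$

The sum runs over quarks and antiquarks, with $e_{\bar a}=-e_a$. Antiquark correlators are defined with the charge-conjugate field. They account for the opposite orientation of the loop.

By (i), the virtualities $k^2$, $(k+\Delta_1)^2$ and $(k-\Delta_2)^2$ are all $O(\Lambda^2)$. So are their differences, and hence $k^\pm=O(\Lambda^2/Q)$. The line $k$ is thus a Glauber quark, in the terminology of Ref. [10]. By (ii) we may set $k^+=0$ in $\Phi_A$ and $k^-=0$ in $\bar\Phi_B$. The two longitudinal integrals then decouple. Each produces a generalized transverse-momentum dependent distribution (GTMD) [11],

$$W_A^{[\Gamma]}(x,\mathbf k)=\frac{1}{2(2\pi)^4}\int dk^-\,{\rm Tr}[\Gamma\,\Phi_A(k)],\qquad k^+=(x-\xi_1)P_1^+ , \tag{10}$$

evaluated at $x=\xi_1$. We write $W,\widetilde W,T^j$ for $\Gamma=\gamma^+,\ \gamma^+\gamma_5,\ \gamma^j\gamma^+$. For $B$, plus and minus are interchanged. The integral of the helicity non-flip $W$ over $\mathbf k$ is $\sqrt{1-\xi^2}\,H$ for a nucleon, if $\xi^2E$ is neglected, and $H$ for a pion.

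The large components of the correlators are

$$\begin{aligned}\int dk^-\,\Phi_A^a&=\tfrac12(2\pi)^4\,\big(W+\gamma_5\widetilde W+\gamma^jT^j\big)_A^a(\mathbf k)\;\gamma^-,\\ \int dk^+\,\bar\Phi_B^a&=-\tfrac12(2\pi)^4\,\gamma^+\big(W+\gamma_5\widetilde W-\gamma^jT^j\big)_B^{\bar a}(-\mathbf k).\end{aligned} \tag{11}$$

In the second line we used that the vector and tensor operators are odd under charge conjugation, while the axial one is even. All other components are suppressed by $\Lambda/Q$.

Next, $\gamma^-(\not k-m)\gamma^+=-2(\not k_\perp+m)\Pi$, where $\Pi=\gamma^-\gamma^+/2$ projects on the good components. The trace in (9) therefore vanishes for $\mu=\pm$. On the two-dimensional range of $\Pi$ we represent $\gamma^j$ by $i\sigma_j$. Then $\gamma_5=\sigma_3$ and $\not k_\perp=-i\boldsymbol\sigma\cdot\mathbf k$. With

$$\mathcal W=W+\sigma_3\widetilde W+i\boldsymbol\sigma\cdot\mathbf T,\qquad \overline{\mathcal W}=W+\sigma_3\widetilde W-i\boldsymbol\sigma\cdot\mathbf T , \tag{12}$$

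we obtain our first result:

$$\boxed{\;\mathcal M^i=\frac{ie_0(2\pi)^4}{2N_c}\sum_ae_a\int d^2\mathbf k\;{\rm tr}\Big[\sigma_i\,\mathcal W_A^a(\xi_1,\mathbf k)\,(\boldsymbol\sigma\cdot\mathbf k+im)\,\overline{\mathcal W}{}_B^{\bar a}(\xi_2,-\mathbf k)\Big].\;} \tag{13}$$

It is independent of $Q$, whereas $\mathcal M^\pm=O(1/Q)$. It holds for any $X_i$ and for all hadron helicities, which enter only through the GTMDs. For $m=0$ and $\varepsilon^{12}=1$, half the trace equals

$$\begin{aligned}&k^i\big(W_AW_B-\widetilde W_A\widetilde W_B-\mathbf T_A\cdot\mathbf T_B\big)+i\varepsilon^{in}k^n\big(W_A\widetilde W_B-\widetilde W_AW_B\big)\\&\qquad+T_A^i\,\mathbf k\cdot\mathbf T_B+T_B^i\,\mathbf k\cdot\mathbf T_A .\end{aligned} \tag{14}$$

The pinch contribution (7) is a one-gluon correction to $\mathcal W_A$ in this formula.

### 4.2 Gluon exchange at high energy

We now turn to the channel that dominates in Ref. [3] and take $X_2\ll1$. Hadron $B$ then acts as a thin sheet of gluon field at light-cone time $\tau=z^+=0$ [12, 13]. In the gauge $A^+=0$ its scattering operator $\hat S$ rotates each good field by a Wilson line, $\hat S^\dagger\,\Pi\psi\,\hat S=U(\mathbf z)\,\Pi\psi$. Integration over the position of the sheet gives

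$$\mathcal M^\mu=2p_b^-e_0\int d\tau\,e^{iq^-\tau}\,\big\langle\!\big\langle A'\big|\theta(\tau)J^\mu(\tau)(\hat S-1)+\theta(-\tau)(\hat S-1)J^\mu(\tau)\big|A\big\rangle\!\big\rangle . \tag{15}$$

The double bracket includes the average over the fields of $B$ and the integral over its impact parameter $\mathbf b$ with weight $e^{i\boldsymbol\Delta_2\cdot\mathbf b}$. Since $\hat S$ acts on all partons of $A$, the rescattering of the spectators is included.

Let $\mathcal W^>(x,\mathbf k)$ be the matrix (12) for hadron $A$ with the operator $\bar\psi\psi$ at $z^+=0$ replaced by $\bar\psi\psi(\hat S-1)$, in the double bracket. Define $\mathcal W^<$ in the same way with $(\hat S-1)\bar\psi\psi$. These are the quark correlators just after and just before the collision.

**The current.** By charge conjugation, $J^i=\sum_ae_a\bar\psi^a\Pi\gamma^i\psi^a$, with the sum again over quarks and antiquarks. Away from $\tau=0$ the Dirac equation reads $\bar\psi(\not k-m)=\bar\eta$, where $\bar\eta$ is the source of assumption (ii). Multiplying it from the right by $\gamma^+$ gives

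$$2k^+\,\bar\psi\,\Pi=\bar\psi\gamma^+(\not k_\perp+m)+\bar\eta\gamma^+ . \tag{16}$$

The first term on the right contributes to the matrix element of $J^i$ the amount

$$\sum_ae_a\int\frac{dk^+}{2k^+}\int d^2\mathbf k\;{\rm tr}\big[\sigma_i\,\mathcal W^a\,(\boldsymbol\sigma\cdot\mathbf k+im)\big]. \tag{17}$$

We split the $k^+$ integral at $|x-\xi_1|=x_0$, with $\Lambda^2/Q^2\ll x_0\ll1$.

**Fast quarks, $|x-\xi_1|>x_0$.** The fields vary slowly on the time scale $1/q^-$. The $\tau$ integral therefore gives $i/q^-$ times the jump of the current at $\tau=0$, with relative corrections of order $\Lambda^2/(x_0Q^2)$.

The source term in (16) leads to a color-singlet operator at a single transverse position. It commutes with $\hat S$ and does not jump. What remains is (17) with $\mathcal W\to\mathcal W^>-\mathcal W^<$. This difference survives because $\mathbf k$ is a derivative:

$$\hat S^\dagger(\partial_j\bar\psi)\gamma^+\psi\,\hat S-(\partial_j\bar\psi)\gamma^+\psi=\bar\psi\gamma^+(\partial_jU^\dagger)U\psi .$$

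The right-hand side is the transverse kick received by the quark. At lowest order it is the vertex $qg\to q\gamma^*$. The gluons that neutralize the color may couple to any parton of $A$.

**Slow quarks, $|x-\xi_1|<x_0$.** Here $\bar\psi$ is the sum of a forced part and a free wave excited by the collision.

The forced part, $\bar\eta(\not k+m)/(k^2-m^2)$, follows the slowly varying source. All its components are regular at $k^+=0$, so it contributes only $O(x_0)$.

The free wave is proportional to $e^{i\omega\tau}$, with $\omega=m_\perp^2/(2k^+)$ and $m_\perp^2=\mathbf k^2+m^2$. With Feynman boundary conditions it exists only at $\tau>0$ if $k^+<0$, and only at $\tau<0$ if $k^+>0$. Since the forced part is continuous at $k^+=0$, the strength of the free wave is given in the two cases by

$$\delta\mathcal W^>=\mathcal W^>(\xi_1-0)-\mathcal W^>(\xi_1+0),\qquad \delta\mathcal W^<=\mathcal W^<(\xi_1+0)-\mathcal W^<(\xi_1-0). \tag{18}$$

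The free wave has no source, so (17) applies to it. Its partner $\psi$ is fast and varies slowly. The $\tau$ integrals give $i/(q^-+\omega+i\epsilon)$ and $-i/(q^-+\omega)$, respectively. With $\nu=2k^+q^-$ and $\nu_0=x_0Q^2/(2\xi_1)\gg m_\perp^2$, the $k^+$ integrals are $i/(2q^-)$ times

$$\int_{-\nu_0}^0\frac{d\nu}{\nu+m_\perp^2-i\epsilon}\simeq-\ln\frac{\nu_0}{m_\perp^2}+i\pi,\qquad -\int_0^{\nu_0}\frac{d\nu}{\nu+m_\perp^2}\simeq-\ln\frac{\nu_0}{m_\perp^2}. \tag{19}$$

Adding the two regions and using $q^-/p_b^-=X_2$, we obtain our second result:

$$\boxed{\begin{aligned}\mathcal M^i=\frac{ie_0}{X_2}\sum_ae_a\int d^2\mathbf k\;{\rm tr}\Big\{\sigma_i\Big[&\int_{|x-\xi_1|>x_0}dx\,\frac{\mathcal W^>-\mathcal W^<}{x-\xi_1}+i\pi\,\delta\mathcal W^>\\&-(\delta\mathcal W^>+\delta\mathcal W^<)\ln\frac{x_0Q^2}{2\xi_1m_\perp^2}\Big]^a(\boldsymbol\sigma\cdot\mathbf k+im)\Big\}.\end{aligned}} \tag{20}$$

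By (18), the $x$ integral behaves as $(\delta\mathcal W^>+\delta\mathcal W^<)\ln x_0$ for $x_0\to0$. This cancels the explicit $\ln x_0$. The limit $x_0\to0$ of (20) thus exists, and the amplitude has the form $c_1\ln Q^2+c_0$ with both coefficients determined.

The current $J^+$ contains neither a derivative nor a factor $1/k^+$, and it commutes with $\hat S$. The longitudinal amplitude is therefore suppressed by $\Lambda/Q$, up to logarithms.

Equation (20) includes the sea quarks generated by the gluon field of $B$. It replaces (13) for $X_2\ll1$ and must not be added to it.

## 5 A spectator model

To show that (13) and (20) do not vanish, we couple a nucleon of mass $M$ to a quark and a neutral scalar diquark of mass $m_s$, with $M<m+m_s$. The vertex is pointlike and $g^2$ is the color-summed coupling. We evaluate the matrix element of the quark current.

### 5.1 Quark exchange

At order $g^2$,

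$$\Phi_A=\frac{ig^2\,(\not k+\not\!\Delta_1+m)\,u(p_a)\bar u(q_1)\,(\not k+m)}{[(k+\Delta_1)^2-m^2]\,[(q_1-k)^2-m_s^2]\,[k^2-m^2]}. \tag{21}$$

At $k^+=0$ its large components fall like $1/(k^-)^2$. We take the residue at the diquark pole and use $p_a^+\gamma^-u=M\,\Pi u$. This gives

$$\mathcal W_A=\frac{g^2\sqrt{1-X_1}}{(2\pi)^3}\;\frac{\hat m_1-i\boldsymbol\sigma\cdot(\mathbf k+\boldsymbol\Delta_1)}{(\mathbf k+\boldsymbol\Delta_1)^2+L_1^2}\;\chi_a\chi_1^\dagger\;\frac{m+i\boldsymbol\sigma\cdot\mathbf k}{\mathbf k^2+m^2}. \tag{22}$$

Here $\hat m_i=m+X_iM$ and $L_i^2=X_im_s^2+(1-X_i)m^2-X_i(1-X_i)M^2>0$. The Pauli spinors $\chi_a,\chi_1$ describe the light-cone helicities of the incoming and outgoing nucleon.

For an antinucleon $B$, the matrix $\overline{\mathcal W}_B(-\mathbf k)$ has the same factors in reverse order, with $\mathbf k+\boldsymbol\Delta_1\to\mathbf k-\boldsymbol\Delta_2$ and with conjugate spinors $\tilde\chi_2\tilde\chi_b^\dagger$. Equation (13) becomes

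$$\mathcal M^i=-K\int d^2\mathbf k\,\frac{\tilde\chi_b^\dagger\big[\hat m_2-i\boldsymbol\sigma\cdot(\mathbf k-\boldsymbol\Delta_2)\big]\sigma_i\big[\hat m_1-i\boldsymbol\sigma\cdot(\mathbf k+\boldsymbol\Delta_1)\big]\chi_a\;\;\chi_1^\dagger(m+i\boldsymbol\sigma\cdot\mathbf k)\tilde\chi_2}{(\mathbf k^2+m^2)\,[(\mathbf k+\boldsymbol\Delta_1)^2+L_1^2]\,[(\mathbf k-\boldsymbol\Delta_2)^2+L_2^2]}, \tag{23}$$

with $K=e_0e_ag^4\sqrt{(1-X_1)(1-X_2)}/(8\pi^2N_c)$. The integral converges.

Take $\boldsymbol\Delta_i=0$ and flip only the helicity of $B$, so that $\chi_a=\chi_1=\tilde\chi_b=\,\uparrow$ and $\tilde\chi_2=\,\downarrow$. The angular average of the numerator is $\hat m_2\mathbf k^2(1,-i)^i$, and

$$\mathcal M^i=-\pi K\hat m_2\,(1,-i)^i\int_0^\infty\frac{w\,dw}{(w+m^2)(w+L_1^2)(w+L_2^2)}\neq0 . \tag{24}$$

Appendix B checks the decoupling of the $k^\pm$ integrals in this model by an independent method.

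### 5.2 Gluon exchange

In position space, (22) reads

$$\int d^2\mathbf k\,e^{-i\mathbf k\cdot\mathbf z}\,\mathcal W_A=\frac{g^2\sqrt{1-X_1}}{2\pi}\int d^2\mathbf r\,e^{i\boldsymbol\Delta_1\cdot\mathbf r}\,F(-\mathbf r)\,\chi_a\chi_1^\dagger\,G(\mathbf z-\mathbf r), \tag{25}$$

where

$$2\pi F(\boldsymbol\rho)=\hat m_1K_0(L_1\rho)+L_1\,\boldsymbol\sigma\cdot\hat{\boldsymbol\rho}\,K_1(L_1\rho),\qquad 2\pi G(\boldsymbol\rho)=m\big[K_0(m\rho)+\boldsymbol\sigma\cdot\hat{\boldsymbol\rho}\,K_1(m\rho)\big].$$

The fast quark is at the origin, the diquark at $\mathbf r$ and the slow parton at $\mathbf z$.

The colored partons that cross the sheet always form a dipole. Let $\mathcal N(\mathbf z,\mathbf r)=\langle\!\langle1-{\rm tr}\,U(\mathbf z)U^\dagger(\mathbf r)/N_c\rangle\!\rangle$. The insertion of $\hat S-1$ multiplies the integrand of (25) by the following factors.

| | $x=\xi_1+0$ | $x=\xi_1-0$ |
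|---|---|---|
| $\mathcal W^>$ | $-\mathcal N(\mathbf 0,\mathbf r)$: fast quark and diquark | $-\mathcal N(\mathbf 0,\mathbf z)$: fast quark and slow antiquark |
| $\mathcal W^<$ | $-\mathcal N(\mathbf z,\mathbf r)$: slow quark and diquark | $0$: colorless nucleon |

The antiquark correlators have no jump in this model. Hence $\delta\mathcal W^>+\delta\mathcal W^<$ carries the factor

$$-\big[\mathcal N(\mathbf 0,\mathbf z)+\mathcal N(\mathbf z,\mathbf r)-\mathcal N(\mathbf 0,\mathbf r)\big]. \tag{26}$$

In the coefficient of $\ln Q^2$, the vector $\mathbf k$ acts as $i\nabla_{\mathbf z}$ at $\mathbf z=0$. The factor (26) vanishes at that point, and so does $\nabla_{\mathbf z}\mathcal N(\mathbf 0,\mathbf z)$. Only $\nabla_{\mathbf z}\mathcal N(\mathbf z,\mathbf r)$ remains.

For $\boldsymbol\Delta_i=0$ one has $\mathcal N=\sigma_{\rm d}/2$, where $\sigma_{\rm d}(\rho)$ is the dipole cross section. The angular average of $G\,\boldsymbol\sigma\cdot\hat{\boldsymbol\rho}\,\sigma_iF$ is $m\hat m_1K_1(m\rho)K_0(L_1\rho)\,\sigma_i/(4\pi^2)$. Therefore

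$$\mathcal M^i=-\frac{e_0e_ag^2\hat m_1\sqrt{1-X_1}}{8\pi^2X_2}\,\chi_1^\dagger\sigma_i\chi_a\,\ln\frac{Q^2}{\Lambda^2}\int_0^\infty d\rho\;m\rho K_1(m\rho)K_0(L_1\rho)\,\sigma_{\rm d}'(\rho)+O(Q^0). \tag{27}$$

The integral is positive for any increasing $\sigma_{\rm d}$. Eikonal rescattering, summed to all orders, thus does not remove the enhancement.

The normalizations of (13) and (20) can be checked against each other. Set $m=0$ and $\boldsymbol\Delta_2=0$. Keep only the term $\mathcal N(\mathbf 0,\mathbf z)$ of (26), which for two gluons represents the graphs with no coupling to the diquark. Insert the small-dipole form $\sigma_{\rm d}=\pi^2\alpha_sH^g\mathbf z^2/N_c$ [14].

The factor $\mathbf z^2$ acts as $-\nabla_{\mathbf k}^2$, and $\nabla_{\mathbf k}^2(k^j\ln\mathbf k^2)=4k^j/\mathbf k^2$. After partial integration, (20) takes the form (13) with

$$W_B^{\bar a}=\frac{\alpha_sH^g}{4\pi^2X_2\,\mathbf k^2}. \tag{28}$$

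The gluon term of leading-order GPD evolution [1] gives, at $x=\xi_2$,

$$\pi\mathbf k^2W_B^{\bar a}=\frac{\alpha_s}{4\pi}\int_{\xi_2}^1dx'\,\frac{H^g(x',\xi_2)}{(x'+\xi_2)^2}.$$

For slowly varying $H^g$ and $X_2\simeq2\xi_2\ll1$ this is exactly (28).

## 6 Results

### 6.1 General properties

Let $Y$ be the rapidity of the pair and $\phi$ the angle between $\boldsymbol\Delta_1$ and $\boldsymbol\Delta_2$. Appendix A gives

$$\frac{d\sigma}{dQ^2\,dY\,dt_1\,dt_2\,d\phi}=\frac{2\alpha_{\rm em}}{3(4\pi)^5\,s^2Q^2}\;\overline{\sum}\;\sum_{i=1,2}|\mathcal M^i|^2 , \tag{29}$$

with the usual average and sum over hadron helicities. The mechanisms compare as follows at fixed $X_i$ and $t_i$.

| | Double handbag [3] | Eq. (13) | Eq. (20) |
|---|---|---|---|
| Photon | longitudinal | transverse | transverse |
| Amplitude | $\alpha_s/Q$ | $Q^0$ | $\ln Q^2$ |
| Cross section (29) | $Q^{-8}$ | $Q^{-6}$ | $Q^{-6}\ln^2Q^2$ |
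| Lepton distribution | $\sin^2\theta$ | $1+\cos^2\theta$ | $1+\cos^2\theta$ |

Since $\sigma_{\rm d}\propto\alpha_sH^g$ for small dipoles, the amplitude (27) contains the same factor $\alpha_sH^g/\xi_2$ as the quark-gluon amplitude of GKT. The enhancement is therefore not offset by a slower rise with energy.

At $\boldsymbol\Delta_1=\boldsymbol\Delta_2=0$, conservation of $J_z$ forbids a transverse photon unless a hadron helicity flips. This explains why the leading term is absent from Refs. [3, 7], where the subprocess is evaluated at that point for non-flip vertices. The zero does not protect the region $-t_i>0.3\ {\rm GeV}^2$, in which GKT present their proton-proton cross sections.

### 6.2 Proton-proton, proton-antiproton and pion-proton collisions

To express (13) through GPDs, keep only $H$, as in Ref. [3]. As a model, take a Gaussian of flavor-independent width $\kappa$ in the average quark momentum of the symmetric frame:

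$$W^a=\sqrt{1-\xi^2}\;H^a(\xi,\xi,t)\;\frac{e^{-(\mathbf k+\mathbf d/2)^2/\kappa^2}}{\pi\kappa^2},\qquad \mathbf d=(1+\xi)\boldsymbol\Delta . \tag{30}$$

The helicity non-flip amplitude is then

$$\mathcal M^i=\frac{2\pi^3ie_0}{N_c\kappa^2}\sqrt{(1-\xi_1^2)(1-\xi_2^2)}\;(\mathbf d_2-\mathbf d_1)^i\;e^{-(\mathbf d_1+\mathbf d_2)^2/(8\kappa^2)}\;\mathcal C . \tag{31}$$

For a pion the corresponding square root is omitted. Here $\mathcal C$ is the combination (5). The quantity that makes the collinear convolution diverge thus also sets the size of the leading amplitude.

The photon in (31) is linearly polarized along $\mathbf d_2-\mathbf d_1$. For $pp$ collisions, $\mathcal C$ is a product of valence and sea distributions, and it vanishes at $Y=0$, $t_1=t_2$. For $p\bar p$ and $\pi p$ collisions it contains valence-valence terms. Quark exchange is therefore best isolated with antiproton or pion beams at moderate energy.

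### 6.3 Higher orders

Our results hold under assumptions (i) and (ii). They are not all-order factorization theorems of QCD. Equation (13) omits gluon exchange between the spectators, which (20) includes. Both omit Sudakov logarithms and the radiative logarithms of GTMDs at $x=\xi$ [15]. The photon-exchange mechanisms [3, 16] have to be added separately.

The following estimate of the Sudakov effect on (13) is not part of the derivation. With the quark Sudakov factor of Ref. [7] and perturbative tails for the GTMDs, the amplitude behaves as

$$\Lambda\int\frac{d\mathbf k^2}{\mathbf k^4}\,\exp\Big[-\frac{C_F}{2\pi}\int_{\mathbf k^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\alpha_s(\mu)\ln\frac{Q^2}{\mu^2}\Big].$$

A saddle-point evaluation along the lines of Ref. [17] gives $Q^{-2c\ln(1+1/c)}$, with $c=2C_F/\beta_0$ and $\beta_0=11-2n_f/3$. This is $Q^{-0.87}$ for three flavors and $Q^{-0.94}$ for five. At asymptotic $Q$, resummation would therefore remove most, but not all, of the advantage over $1/Q$.

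For the gluon vertex we expect a stronger suppression, which we have not calculated. We also make no numerical claim about the relative size of the mechanisms at $Q^2=3$–$5\ {\rm GeV}^2$.

## 7 Summary

We have derived the leading-power amplitudes for exclusive lepton-pair production in the covariant parton model. Quark exchange gives the factorized formula (13), which involves GTMDs at $x=\xi$. Gluon exchange at high energy gives (20), in which the Feynman boundary conditions fix the treatment of the singular point. Both amplitudes are finite and describe transverse photons. At fixed order in $\alpha_s$ they exceed the double handbag by a power of $Q$. The polar distribution of the leptons distinguishes them from the double handbag without any knowledge of the parton distributions.

## Appendix A: Phase space and lepton distribution

At large $Q$ the three-particle phase space is

$$dLips_3=\frac{d^2\boldsymbol\Delta_1\,d^2\boldsymbol\Delta_2\,dY}{4(2\pi)^5s(1-X_1)(1-X_2)}=\frac{dt_1\,dt_2\,d\phi\,dY}{16(2\pi)^4s}.$$

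In the second step we used $d^2\boldsymbol\Delta_i=\frac12(1-X_i)\,dt_i\,d\phi_i$ and integrated over the overall azimuth. Multiplying by the flux factor $1/(2s)$ and by $\alpha_{\rm em}\,dQ^2/(3\pi Q^2)$ for the photon decay gives (29).

In the photon rest frame, massless leptons emitted along $\vec n$ are distributed as $|\vec{\mathcal M}|^2-|\vec n\cdot\vec{\mathcal M}|^2$. Let $\theta$ be the angle of $\vec n$ to the collision axis. After averaging over the azimuth, the distribution is proportional to $1+\cos^2\theta$ for transverse photons and to $\sin^2\theta$ for longitudinal ones.

## Appendix B: The pentagon integral

In the model of Sect. 5.1 the loop (9) has five denominators $(k+r_j)^2-m_j^2$, with $r_j=0,-q_1,\Delta_1,-\Delta_2,q_2$ for $j=0,\dots,4$. With Feynman parameters $a_j$ and $R=\sum_ja_jr_j$, the scalar integral is

$$I=\int\frac{d^4k}{(2\pi)^4}\prod_j\frac1{(k+r_j)^2-m_j^2+i\epsilon}=-\frac{i}{8\pi^2}\int\frac{d^5a\;\delta(1-\sum_ja_j)}{(sV_1V_2+D-i\epsilon)^3}.$$

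Here $D=-\mathbf R^2-\sum_ja_j(r_j^2-m_j^2)$ and, up to corrections of order $\Lambda^2/s$,

$$V_1=\frac{R^+}{p_a^+}=X_1a_2-(1-X_1)a_1,\qquad V_2=\frac{R^-}{p_b^-}=(1-X_2)a_4-X_2a_3 .$$

We exponentiate the denominator and use $e^{-i\lambda sV_1V_2}\to2\pi\,\delta(V_1)\delta(V_2)/(\lambda s)$ for $s\to\infty$. This gives

$$(sV_1V_2+D-i\epsilon)^{-3}\to\frac{i\pi}{sD^2}\,\delta(V_1)\,\delta(V_2).$$

Set $c_1=a_1+a_2$ and $c_2=a_3+a_4$; the Jacobian is one. On the support of the delta functions,

$$D=a_0m^2+c_1(L_1^2+\boldsymbol\Delta_1^2)+c_2(L_2^2+\boldsymbol\Delta_2^2)-(c_1\boldsymbol\Delta_1-c_2\boldsymbol\Delta_2)^2>0 .$$

This is the Feynman denominator of a two-dimensional triangle integral. Hence

$$I\to\frac1{2s}\int\frac{d^2\mathbf k}{(2\pi)^2}\,\frac{1}{(\mathbf k^2+m^2)\,[(\mathbf k+\boldsymbol\Delta_1)^2+L_1^2]\,[(\mathbf k-\boldsymbol\Delta_2)^2+L_2^2]} .$$

The method of Sect. 4.1 gives the same result. There the line $k$ supplies $-1/(\mathbf k^2+m^2)$, and the two diquark residues supply

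$$\frac{i}{2p_a^+[(\mathbf k+\boldsymbol\Delta_1)^2+L_1^2]}\qquad\text{and}\qquad\frac{i}{2p_b^-[(\mathbf k-\boldsymbol\Delta_2)^2+L_2^2]} .$$
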